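\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ra}{\mathbb R}
\newcommand{\Ca}{\mathbb C}
\newcommand{\scal}[1]{\langle #1 \rangle}

\begin{document}

\title{An elementary proof of low frequency estimates for long range
perturbations in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that $\scal{x}^{-1}(P-z)^{-1}\scal{x}^{-1}$ is uniformly
bounded for non real $|z|\leq 1$, when $P$ is a long range perturbation in
divergence form of the Laplacian on $\Ra^d$, $d\geq 3$. Scaling and Hardy's
inequality show that the norm of this operator satisfies a Bernoulli
differential inequality in the variable $\arg z$, which we integrate.
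\end{abstract}

\section{Introduction and main results}

Let $d\geq 3$ and let
$$ P=-\mathrm{div}\,(G(x)\nabla) $$
be the self-adjoint operator on $L^2(\Ra^d)$, with form domain $H^1(\Ra^d)$,
associated with a real symmetric matrix $G(x)$ such that
\begin{equation}\label{ell}
 0<\Lambda_-\leq G(x)\leq\Lambda_+ ,\qquad x\in\Ra^d .
\end{equation}
Set $\scal{x}=(1+|x|^2)^{1/2}$. One calls $P$ a long range perturbation of the
Laplacian when $G$ is smooth and there is $\mu>0$ such that, for every
multiindex $\alpha$,
\begin{equation}\label{lr}
 \big|\partial^\alpha(G(x)-I_d)\big|\leq C_\alpha\scal{x}^{-\mu-|\alpha|} .
\end{equation}
Near a positive energy, the resolvent of such an operator is uniformly bounded
between weighted $L^2$ spaces by the theory of Mourre \cite{Mourre}. The Mourre
estimate degenerates at the bottom of the spectrum, and the question is whether
the bounds survive as $z\to 0$.

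\medskip

Bouclet \cite[Theorem 1.1]{Bouclet} proved that they do, with the weights
$\scal{x}^{-2-\epsilon}$. His proof expands the commutator of $P$ with
$\arctan(hA)$, where $A$ generates the dilations. The non small part of the
perturbation is absorbed by a compactness property of the Riesz transform,
derived from Gaussian heat kernel bounds. Bony and H\"afner \cite{BH2} allowed
weights $\scal{x}^{-\alpha}$ and $\scal{x}^{-\beta}$ with $\alpha,\beta>1/2$ and
$\alpha+\beta>2$, using a dyadic spectral decomposition and the low frequency
Mourre theory of \cite{BH1}. Bouclet and Royer \cite{BR} reached the optimal
symmetric weight $\scal{x}^{-1}$, even on asymptotically conical manifolds, by
developing Mourre theory on a cone and gluing resolvents. For other low
frequency results, including powers of the resolvent, see
\cite{Bouclet2,RT,Royer,VW}.

The aim of this paper is to prove Bouclet's theorem, with the optimal weight,
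directly from the weak form of the equation $(P-z)u=f$.

\begin{theo}\label{main}
Suppose that $d\geq3$ and that (\ref{ell}) and (\ref{lr}) hold. There exists
$C$ such that
\begin{equation}\label{bound}
 \big\|\scal{x}^{-1}(P-z)^{-1}\scal{x}^{-1}\big\|_{L^2\to L^2}\leq C
\end{equation}
for all $z\in\Ca\setminus\Ra$ with $|z|\leq 1$. A fortiori, the same bound holds
with the weights $\scal{x}^{-2-\epsilon}$, for every $\epsilon>0$.
\end{theo}

We use no Mourre estimate, no spectral cutoff and no previously known limiting
absorption principle, even at positive energies. Besides textbook facts (Hardy's
inequality, Rellich's compactness theorem and the spectral theorem), we quote
only the following one, from the variable coefficient results of Koch and Tataru
\cite{KT}:
\begin{equation}\label{noev}
 \mbox{under (\ref{ell}) and (\ref{lr}), $P$ has no eigenvalue in $(0,\infty)$.}
\end{equation}
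The same fact is quoted in \cite{Bouclet}, and an eigenvalue in $(0,1)$ would of
course contradict (\ref{bound}). It is not needed for the behaviour as $z\to0$.
Indeed, the next theorem is proved without (\ref{noev}) and without any
compactness argument. It also requires much less than (\ref{lr}).

\begin{theo}\label{low}
Suppose that $d\geq 3$, that $G$ is $C^1$ and satisfies (\ref{ell}), and that the
matrix $\dot G:=(x\cdot\nabla)G$ satisfies, in operator norm and for some
$K,\mu>0$,
\begin{equation}\label{rad}
 |\dot G(x)|\leq K\scal{x}^{-\mu},\qquad x\in\Ra^d .
\end{equation}
Then there exist $\lambda_0,C>0$, depending only on $\Lambda_\pm$, $K$ and $\mu$,
such that (\ref{bound}) holds for all $z\in\Ca\setminus\Ra$ with
$|z|\leq\lambda_0$.
\end{theo}

The idea is to approach the spectrum along the circle $z=\lambda e^{i\theta}$,
$\theta\downarrow 0$, and to follow the quantity
$$ M=1+\big\|\scal{x}^{-1}(P-z)^{-1}\scal{x}^{-1}\big\| . $$
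By scaling, the derivative of the resolvent in $\theta$ consists of harmless
terms and of a term $(\dot G\nabla u,\nabla v)$, where $u$ and $v$ solve
resolvent equations. The energy estimate bounds this term by $CM/\theta$, which
just fails to be integrable. Interpolating with the definition of $M$, we convert
the decay of $\dot G$, however slow, into an extra factor
$(\lambda\theta M)^\sigma$ with $\sigma>0$. This gives
$$ |\partial_\theta M|\leq C\big(\theta^{-1/2}M
   +\lambda^\sigma\theta^{\sigma-1}M^{1+\sigma}\big). $$
The coefficients are now integrable, and the inequality is linear in
$M^{-\sigma}$. It prevents $M$ from blowing up as soon as $\lambda\theta M$ is
small for one value of $\theta$. That condition is automatic for small
$\lambda$, and otherwise follows from the absence of eigenvalues.

\medskip

The ingredients have well known ancestors. Combining a differential inequality
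with an energy estimate is Mourre's idea \cite{Mourre} (see also \cite{PSS}),
although he applies it to the resolvent of a modified, non self-adjoint
operator. The use of $\|\nabla u\|$ in place of $\|u\|$ at the threshold is found
in \cite{Bouclet} and, together with Hardy's inequality, in the weakly conjugate
operator method (see \cite[Section 7]{BM}). Proposition \ref{formula} is a
resolvent form of the virial identity, whose flat version is classical (see
\cite{JK}). Lemma \ref{weighted} starts from the identity behind Agmon's
estimates \cite{Agmon}, and Lemma \ref{compact} is the usual compactness argument
of commutator methods \cite{Lavine,Mourre}. What we have not seen elsewhere is
that these facts close into a nonlinear inequality for the true resolvent, so
that no positivity of the commutator has to be arranged.

\section{Energy estimates}

From now on $G$ is as in Theorem \ref{low}. Note that (\ref{lr}) implies
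(\ref{rad}). Until Subsection \ref{last}, all constants depend only on
$\Lambda_\pm$, $K$ and $\mu$. We write $(u,v)=\int u\bar v\,dx$, and $\|\cdot\|$
for both the $L^2$ norm and the operator norm on $L^2$. Hardy's inequality will
be used in the form
\begin{equation}\label{hardy}
 \|\scal{x}^{-1}\varphi\|\leq\frac{2}{d-2}\|\nabla\varphi\|
 \leq 2\|\nabla\varphi\|,\qquad \varphi\in H^1 .
\end{equation}
For $z\notin[0,\infty)$, let $R(z)=(P-z)^{-1}$ and
$T(z)=\scal{x}^{-1}R(z)\scal{x}^{-1}$. If $f\in L^2$, then $u=R(z)f$ belongs to
$H^1$ and
\begin{equation}\label{weak}
 (G\nabla u,\nabla\varphi)-z(u,\varphi)=(f,\varphi),\qquad\varphi\in H^1 .
\end{equation}
For $\lambda>0$ and $0<\theta\leq\pi$, we set
$$ M=M_\lambda(\theta)=1+\|T(\lambda e^{\pm i\theta})\| . $$
The sign is irrelevant since $T(\bar z)=T(z)^*$. We also note that
\begin{equation}\label{angle}
 |a-e^{\pm i\theta}b|\geq(a+b)\sin\frac\theta2\geq\frac\theta\pi\,(a+b),
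 \qquad a,b\geq0 ,
\end{equation}
as one sees by multiplying $a-e^{\pm i\theta}b$ by $e^{\mp i\theta/2}$ and taking
the imaginary part.

In the two lemmas below, $z=\lambda e^{\pm i\theta}$ and $u=R(z)f$ with
$\|\scal{x}f\|\leq1$. In particular $\|\scal{x}^{-1}u\|\leq M$.

\begin{lemm}\label{energy}
We have
\begin{equation}\label{en}
 \Lambda_-\|\nabla u\|^2+\lambda\|u\|^2\leq\frac{\pi M}{\theta}
\end{equation}
and
\begin{equation}\label{apriori}
 M_\lambda(\theta)\leq1+\frac{4\pi}{\Lambda_-\theta}.
\end{equation}
\end{lemm}

\begin{proof}
Taking $\varphi=u$ in (\ref{weak}) and using (\ref{angle}), we get
$$ \frac\theta\pi\big(\Lambda_-\|\nabla u\|^2+\lambda\|u\|^2\big)
   \leq|(f,u)|\leq\|\scal{x}^{-1}u\| , $$
which gives (\ref{en}). By (\ref{hardy}), the left hand side is at least
$\frac{\theta\Lambda_-}{4\pi}\|\scal{x}^{-1}u\|^2$. Hence
$\|\scal{x}^{-1}u\|\leq4\pi/(\Lambda_-\theta)$, and (\ref{apriori}) follows by
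taking the supremum over $f$.
\end{proof}

A slowly decaying weight improves the power of $\theta$ in (\ref{en}). We fix
$$ \sigma=\min\Big(\frac\mu2,\ \frac13\sqrt{\Lambda_-/\Lambda_+}\Big)
   \in\Big(0,\frac13\Big],\qquad w=\scal{x}^{-\sigma} . $$

\begin{lemm}\label{weighted}
We have
$$ \|w\nabla u\|^2\leq C\big(1+\lambda^\sigma\theta^{\sigma-1}M^{1+\sigma}\big). $$
\end{lemm}

\begin{proof}
Let $N=\|\nabla(wu)\|$. Since $|\nabla w|\leq\sigma\scal{x}^{-1}w$ and $w\leq1$,
Hardy's inequality for $wu$ gives
$$ \|u\nabla w\|\leq2\sigma N,\qquad |(f,w^2u)|\leq 2N . $$
We have $w\nabla u=\nabla(wu)-u\nabla w$ and
$\nabla(w^2u)=w\,(\nabla(wu)+u\nabla w)$. Therefore $\|w\nabla u\|\leq2N$ and
\begin{align*}
 \mathrm{Re}\,(G\nabla u,\nabla(w^2u))
 &=(G\nabla(wu),\nabla(wu))-(Gu\nabla w,u\nabla w)\\
 &\geq(\Lambda_--4\sigma^2\Lambda_+)N^2\ \geq\ \frac{\Lambda_-}{2}N^2 .
\end{align*}
Thus (\ref{weak}) with $\varphi=w^2u$ yields
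$\frac{\Lambda_-}2N^2\leq\lambda\|wu\|^2+2N$, and so
$$ \|w\nabla u\|^2\leq 4N^2\leq C\big(1+\lambda\|wu\|^2\big). $$
Finally, by H\"older's inequality and (\ref{en}),
\[
 \lambda\|wu\|^2\leq\lambda^\sigma\big(\lambda\|u\|^2\big)^{1-\sigma}
 \|\scal{x}^{-1}u\|^{2\sigma}
 \leq\lambda^\sigma\Big(\frac{\pi M}{\theta}\Big)^{1-\sigma}M^{2\sigma}.\qedhere
\]
\end{proof}

\section{A formula for the derivative of the resolvent}

Formally, the next identity is the commutation relation
$[P,x\cdot\nabla]=2P+\mathrm{div}(\dot G\nabla)$ placed between two resolvents. We
obtain it by rescaling the equation, which only requires the solutions to be in
$H^1$.

\begin{prop}\label{formula}
Let $z\notin[0,\infty)$ and $f,g\in C_0^\infty(\Ra^d)$. Set $u=R(z)f$ and
$v=R(\bar z)g$. Then
\begin{equation}\label{virial}
 2z\,(R(z)^2f,g)=(\dot G\nabla u,\nabla v)+(x\cdot\nabla u,g)
 +\big(f,\,x\cdot\nabla v+(d-2)v\big).
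\end{equation}
\end{prop}

\begin{proof}
For $t>0$ and any function $a$, write $a_t(x)=a(tx)$. We test the equation for
$u$ against $v_{1/t}$ and change variables. We also test the equation for $v$
against $u_t$ and take the complex conjugate. This gives
\begin{align*}
 (G_t\nabla(u_t),\nabla v)-t^2z(u_t,v)&=t^2(f_t,v),\\
 (G\nabla(u_t),\nabla v)-z(u_t,v)&=(u_t,g),
\end{align*}
and, by subtraction,
\begin{equation}\label{diff}
 \big((G_t-G)\nabla(u_t),\nabla v\big)-(t^2-1)z(u_t,v)=t^2(f_t,v)-(u_t,g).
\end{equation}
Both sides vanish at $t=1$. We divide by $t-1$ and let $t\to1$.

Since $\partial_tG_t(x)=t^{-1}\dot G(tx)$, the quotient $(G_t-G)/(t-1)$ stays
uniformly bounded and tends pointwise to $\dot G$. Moreover $u_t\to u$ in $H^1$.
By dominated convergence, the limit on the left is
$(\dot G\nabla u,\nabla v)-2z(u,v)$.

The right hand side of (\ref{diff}) is differentiable in $t$, because
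$(u_t,g)=t^{-d}(u,g_{1/t})$ and $f,g\in C_0^\infty$. Its derivative at $t=1$ is
$$ (2f+x\cdot\nabla f,v)+(u,d\,g+x\cdot\nabla g)
   =-\big(f,\,x\cdot\nabla v+(d-2)v\big)-(x\cdot\nabla u,g), $$
by integration by parts. Since $(u,v)=(R(z)^2f,g)$, this proves (\ref{virial}).
\end{proof}

\section{The differential inequality}

\begin{prop}\label{bernoulli}
There exists $C_0>0$ such that, for every $\lambda>0$, the function
$M=M_\lambda$ is locally Lipschitz on $(0,\pi]$ and satisfies, almost everywhere,
\begin{equation}\label{ode}
 |M'|\leq C_0\big(\theta^{-1/2}M+\lambda^\sigma\theta^{\sigma-1}M^{1+\sigma}\big).
\end{equation}
\end{prop}

\begin{proof}
Let $z=\lambda e^{i\theta}$. The map $\theta\mapsto T(z)$ is $C^1$ in operator
norm, with derivative $iz\scal{x}^{-1}R(z)^2\scal{x}^{-1}$. Hence $M$ is locally
Lipschitz and, almost everywhere,
$$ |M'|\leq\sup|z\,(R(z)^2f,g)| , $$
the supremum being over $f,g\in C_0^\infty$ with $\|\scal{x}f\|\leq1$ and
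$\|\scal{x}g\|\leq1$. For such $f$ and $g$, we use (\ref{virial}), the bound
$|\dot G|\leq Kw^2$ and the first inequality in (\ref{hardy}) to get
$$ 2|z\,(R(z)^2f,g)|\leq K\|w\nabla u\|\,\|w\nabla v\|+\|\nabla u\|+3\|\nabla v\| . $$
Lemmas \ref{energy} and \ref{weighted} apply to both $u$ and $v$. They bound the
right hand side by
$$ C\big(1+\lambda^\sigma\theta^{\sigma-1}M^{1+\sigma}+\theta^{-1/2}M^{1/2}\big), $$
and (\ref{ode}) follows since $M\geq1$ and $\theta\leq\pi$.
\end{proof}

Integrating (\ref{ode}), we find that a bound at a single angle propagates down
to the real axis.

\begin{prop}\label{criterion}
There exist $\delta,C_1>0$ with the following property. If $\lambda>0$ and
$\theta_0\in(0,\pi]$ satisfy
\begin{equation}\label{small}
 \lambda\theta_0M_\lambda(\theta_0)\leq\delta ,
\end{equation}
then $M_\lambda(\theta)\leq C_1M_\lambda(\theta_0)$ for all
$\theta\in(0,\theta_0]$.
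\end{prop}

\begin{proof}
Let $y=M_\lambda^{-\sigma}$. By (\ref{ode}), we have
$y'\leq C_0\sigma(\theta^{-1/2}y+\lambda^\sigma\theta^{\sigma-1})$ almost
everywhere, hence
$$ \big(e^{-2C_0\sigma\sqrt\theta}\,y\big)'\leq
   C_0\sigma\lambda^\sigma\theta^{\sigma-1}. $$
Integrating over $[\theta,\theta_0]$ and setting $c=e^{-2C_0\sigma\sqrt\pi}$, we
obtain
$$ y(\theta)\geq c\,y(\theta_0)-C_0(\lambda\theta_0)^\sigma
   =\Big(c-C_0\big(\lambda\theta_0M_\lambda(\theta_0)\big)^\sigma\Big)\,y(\theta_0). $$
Define $\delta$ by $C_0\delta^\sigma=c/2$. Then (\ref{small}) gives
$y(\theta)\geq\frac c2\,y(\theta_0)$, which is the result with
$C_1=(2/c)^{1/\sigma}$.
\end{proof}

\section{Proofs of the results}

It only remains to find an angle $\theta_0$ for which (\ref{small}) holds.

\subsection{Proof of Theorem \ref{low}}

Take $\theta_0=\pi$. By (\ref{apriori}), $M_\lambda(\pi)\leq m:=1+4/\Lambda_-$, so
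(\ref{small}) holds for all $\lambda\leq\lambda_0:=\delta/(\pi m)$. For these
$\lambda$, Proposition \ref{criterion} gives $M_\lambda(\theta)\leq C_1m$ for all
$\theta\in(0,\pi]$. \qed

\subsection{Proof of Theorem \ref{main}}\label{last}

Zero is not an eigenvalue of $P$, since $Pu=0$ forces $\nabla u=0$. Together with
(\ref{noev}), this shows that the next lemma applies.

\begin{lemm}\label{compact}
If $P$ has no eigenvalue in $[0,1]$, then
$$ \sup_{0<\lambda\leq1}\lambda\theta M_\lambda(\theta)\to0,
   \qquad\theta\downarrow0 . $$
\end{lemm}

\begin{proof}
By compactness of $[0,1]$, it suffices to show that
$\lambda_n\theta_n\|T(z_n)\|\to0$ whenever $z_n=\lambda_ne^{i\theta_n}$, with
$\theta_n\downarrow0$ and $\lambda_n\in(0,1]$ converging to some
$\lambda_\infty\in[0,1]$. Write
$$ \lambda_n\theta_nT(z_n)=\scal{x}^{-1}\,\phi_n(P)\,(P+1)^{-1}\scal{x}^{-1},
   \qquad \phi_n(s)=\lambda_n\theta_n\frac{s+1}{s-z_n}. $$
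By (\ref{angle}), $|\phi_n(s)|\leq\pi\lambda_n(s+1)/(s+\lambda_n)\leq\pi$ for
$s\geq0$. Also $\phi_n(s)\to0$ for $s\neq\lambda_\infty$. As $\lambda_\infty$ is
not an eigenvalue, the spectral theorem shows that $\phi_n(P)\to0$ strongly.

The operator $(P+1)^{-1}\scal{x}^{-1}$ is compact. Indeed, its adjoint is the
bounded map $(P+1)^{-1}:L^2\to H^1$ followed by $\scal{x}^{-1}:H^1\to L^2$, which
is compact by Rellich's theorem. Hence $\phi_n(P)(P+1)^{-1}\scal{x}^{-1}\to0$ in
norm.
\end{proof}

We can therefore fix $\theta_0\in(0,\pi]$ such that (\ref{small}) holds for all
$\lambda\in(0,1]$. Using (\ref{apriori}) for $\theta\geq\theta_0$ and Proposition
\ref{criterion} for $\theta\leq\theta_0$, we conclude (as $C_1\geq 1$) that
$$ M_\lambda(\theta)\leq C_1\Big(1+\frac{4\pi}{\Lambda_-\theta_0}\Big),
   \qquad0<\lambda\leq1,\quad0<\theta\leq\pi . $$
This proves (\ref{bound}) for all non real $z$ with $|z|\leq1$. Multiplying on both
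sides by $\scal{x}^{-1-\epsilon}\leq 1$ gives the last assertion of Theorem
\ref{main}. \qed

\end{document}
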